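\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\K}{\mathbf K}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf Cyclic Leonard pairs and the\\ Askey--Wilson relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A,A^*$ be multiplicity-free linear transformations of an
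$n$-dimensional vector space over an arbitrary field, with no common
invariant subspace other than zero and the whole space. We call $(A,A^*)$
a \emph{cyclic Leonard pair} when each acts on an eigenbasis of the other
by a matrix that is tridiagonal apart from its two corner entries.
We show that for $n\ge10$ every such pair satisfies the Askey--Wilson
relations, so that the relations characterize these pairs. The bound is
optimal: the relations hold for $n\le3$, and for each $n$ with
$4\le n\le9$ we obtain a counterexample over the complex numbers.
For pairs that cannot be represented by two symmetric matrices, $n\ge5$
suffices.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $V$ is a vector space over $\K$ of finite
dimension $n\ge1$. A linear transformation of $V$ is
\emph{multiplicity-free} if it has $n$ distinct eigenvalues in $\K$.
We index the rows and columns of $n\times n$ matrices by $\Z/n\Z$, and
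call a matrix \emph{cyclic tridiagonal} if its $(i,j)$-entry vanishes
unless $i-j\in\{0,1,-1\}$.

\begin{definition}\label{def:clp}\rm
A \emph{cyclic Leonard pair} on $V$ is an ordered pair $(A,A^*)$ of
multiplicity-free linear transformations of $V$ with the following
properties.
\begin{enumerate}
\item[(i)] In some basis, $A$ is cyclic tridiagonal and $A^*$ is diagonal.
\item[(ii)] In some basis, $A^*$ is cyclic tridiagonal and $A$ is diagonal.
\item[(iii)] The only subspaces invariant under both $A$ and $A^*$ are
$0$ and $V$.
\end{enumerate}
The pair is \emph{symmetrizable} if, over the algebraic closure of $\K$,
there is a basis in which both $A$ and $A^*$ are symmetric matrices.
\end{definition}

\noindent These are the multiplicity-free members of the class of
cyclic tridiagonal pairs of Baseilhac, Gainutdinov and Vu \cite{BGV}.
When the four corner entries vanish we recover the Leonard pairs of
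Terwilliger \cite{LS99}. The definition also covers the circular
bidiagonal pairs of Terwilliger and \v Zitnik \cite{TZ} and the circular
Hessenberg pairs of Lee \cite{Lee}, in which each matrix has exactly one
nonzero corner entry. Here is a familiar example of none of these kinds.

\begin{example}\label{ex:torus}\rm
Let $n\ge3$, let $q\in\C$ be a primitive $n$th root of unity, and let
$s,t\in\C$ be nonzero with $s^{2n}\ne1$ and $t^{2n}\ne1$. On functions
$f:\Z/n\Z\to\C$ put
\[
(Af)(i)=sf(i+1)+s^{-1}f(i-1),\qquad (A^*f)(i)=(tq^i+t^{-1}q^{-i})f(i).
\]
The delta functions form a basis as in (i), and the functions
$i\mapsto q^{ij}$ form a basis as in (ii). This is a cyclic Leonard pair
whose four corner entries are all nonzero.
\end{example}

\noindent The \emph{Askey--Wilson relations}, which go back to Zhedanov
\cite{Zh}, are
\begin{align}
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*
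 &=\gamma^*A^2+\omega A+\eta I,\label{aw1}\\
A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A
 &=\gamma A^{*2}+\omega A^*+\eta^*I.\label{aw2}
\end{align}
We say that a pair satisfies them if they hold for some scalars
$\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*$ in $\K$.
They imply the \emph{tridiagonal relations}, which say that the left side
of (\ref{aw1}) commutes with $A$ and the left side of (\ref{aw2}) commutes
with $A^*$. Our starting point is a theorem of Terwilliger and Vidunas.

\begin{theorem}{\rm\cite[Theorem 1.5]{TV}}\label{thm:tv}
Every Leonard pair satisfies the Askey--Wilson relations, and the scalars
are unique if $n\ge4$.
\end{theorem}

\noindent Our main results are the next two theorems. Together they
determine the dimensions in which Theorem \ref{thm:tv} extends to cyclic
Leonard pairs.

\begin{theorem}\label{thm:main}
Let $(A,A^*)$ be a cyclic Leonard pair on $V$. Assume one of the
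following:
\begin{enumerate}
\item[(i)] $n\ge10$;
\item[(ii)] $n\ge5$ and the pair is not symmetrizable;
\item[(iii)] $n\le3$.
\end{enumerate}
Then $(A,A^*)$ satisfies the Askey--Wilson relations. In cases (i) and (ii)
the scalars are unique.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For each $n$ with $4\le n\le9$ there is a cyclic Leonard pair on $\C^n$
that does not satisfy the tridiagonal relations, and hence does not
satisfy the Askey--Wilson relations.
\end{theorem}

\noindent The closest earlier work that we know is the following. Lee
\cite[Conjecture 2.13]{Lee} conjectured that circular Hessenberg pairs
satisfy the tridiagonal relations. Nomura and Terwilliger proved this in
\cite{NT1}, and in \cite{NT2} they showed that a Hessenberg pair satisfies
those relations exactly when it is quasi-circular. In these results each
matrix has a zero corner entry; we allow both corners to be nonzero.
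A circular Hessenberg pair is not symmetrizable, so
Theorem \ref{thm:main}(ii) also gives a short proof of Lee's conjecture
for $n\ge5$. For work in the opposite direction, which assumes the
relations and studies their modules at roots of unity, see Huang \cite{Hu}.

Several of our tools come from these sources. The device of writing
$A^2A^*A-AA^*A^2$ as a commutator is from \cite{LS99,TV}, and
Lemma \ref{lem:match} adapts an argument of \cite{TV}. The obstruction to
that device on a cycle, called $\kappa$ below, is the scalar $-\Psi(2,1)$
of \cite[Section 7]{NT1}.

\medskip\noindent
Sections 2 and 3 set up notation and basic lemmas. Section 4 proves
Theorem \ref{thm:main} except for symmetrizable pairs with $n=10$, which
need a dimension count given in Section 5. Section 6 proves
Theorem \ref{thm:sharp}. We end with a converse to Theorem \ref{thm:main}.

\section{Preliminaries}

For $f=\sum f_{rs}x^ry^s\in\K[x,y]$ and $A,X\in\End(V)$ we write
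\[
f_A(X)=\sum f_{rs}A^rXA^s .
\]
If $A$ is multiplicity-free, with eigenvalues $\theta_i$ and primitive
idempotents $E_i$, then
\begin{equation}\label{eq:eval}
E_if_A(X)E_j=f(\theta_i,\theta_j)E_iXE_j ,
\end{equation}
and the commutant of $A$ is the algebra of polynomials in $A$.
We call $f$ \emph{antisymmetric} if it has the form $h(x,y)-h(y,x)$.

By an \emph{admissible quadratic} we mean a polynomial
\[
P(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho .
\]
The left side of (\ref{aw1}) is $P_A(A^*)$. We will often use the identity
\begin{equation}\label{eq:conic}
P(w,x)-P(x,y)=(w-y)(w-\beta x+y-\gamma).
\end{equation}
It shows that, along a run of distinct scalars $b_i$, the value
$P(b_i,b_{i+1})$ is constant if and only if
$b_{i-1}-\beta b_i+b_{i+1}=\gamma$ at each interior term.

Now let $b=(b_i)_{i\in\Z/n\Z}$ be a sequence of distinct scalars. Put
\[
D_i=b_{i+1}-b_{i-1},\qquad D'_i=b_{i+2}-b_{i-2},
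\]
\[
\kappa(b)=\sum_i b_ib_{i+1}(b_i-b_{i+1})=\sum_i b_i^2D_i .
\]
Since $\sum D_i=\sum b_iD_i=0$, adding a constant to $b$ does not change
$\kappa(b)$.

\begin{lemma}\label{lem:kappa}
Let $n\ge7$. Then $\kappa(b)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $D'=\lambda D$ for some scalar $\lambda$;
\item[(ii)] $n=2m$ and $b_i+b_{i+m}$ is independent of $i$.
\end{enumerate}
\end{lemma}
\proof (i) We have $\lambda\ne0$, and
$\gamma_i=b_{i-1}-\lambda b_i+b_{i+1}$ satisfies
$\gamma_{i+2}=\gamma_i$. We claim that $\sum b_iD_i\gamma_i=0$.
For odd $n$ this holds because $\gamma_i$ is constant. For even $n$,
telescoping over either parity class gives
\[
0=\sum D_i\gamma_i=\sum(b_{i+1}^2-b_{i-1}^2)-\lambda\sum b_iD_i
 =-\lambda\sum b_iD_i ,
\]
and the claim follows. Expanding the sum in the claim gives
$(1+\lambda)\kappa(b)=0$. If $\lambda=-1$, then
$b_{i+3}-b_i=\gamma_i-\gamma_{i+1}$, so $b_{i+6}=b_i$. This is impossible.

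(ii) Let $c$ be the constant. Then $D_{i+m}=-D_i$, so
$\kappa(b)=\sum_{i=0}^{m-1}(2cb_i-c^2)D_i$. Over this range
$\sum D_i=2(c-b_0-b_{-1})$ and $\sum b_iD_i=c(c-b_0-b_{-1})$. \qed

\section{General setting}

Condition (iii) of Definition \ref{def:clp} says that the directed graph
of the nonzero entries of the matrix of $A$ in (i) is strongly connected.
It therefore survives field extension, and it implies that $A,A^*$
generate $\End(V)$. The equations (\ref{aw1}), (\ref{aw2}) are linear in
the eight scalars. So in proving Theorem \ref{thm:main} we may assume that
$\K$ is algebraically closed. The following notation is in force through
Section 5.

\begin{definition}\label{def:setup}\rm
Let $(A,A^*)$ be a cyclic Leonard pair on $V$, with $n\ge5$. Let
$\theta^*_i,E^*_i$ be the eigenvalues and primitive idempotents of $A^*$,
ordered as in basis (i) of Definition \ref{def:clp}. Let $\theta_i,E_i$ be
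those of $A$, ordered as in basis (ii). Matrix entries $X_{ij}$ refer to
basis (i). Put
\[
p_i=A_{i,i+1},\qquad p'_i=A_{i+1,i},\qquad
\Pi=\prod_i p_i,\qquad \Pi'=\prod_i p'_i ,
\]
and let $p^*_i$ be the $(i,i+1)$-entry of $A^*$ in basis (ii).
Let $\cD$ and $\cD^*$ be the algebras generated by $A$ and by $A^*$.
Let $F_k$ be the space of all $X$ such that $E_iXE_j=0$ whenever $i,j$ are
at distance more than $k$ on the $n$-cycle. Define $F^*_k$ in the same way
from the $E^*_i$.
\end{definition}

\noindent We have $F_rF_s\subseteq F_{r+s}$ and
$F^*_rF^*_s\subseteq F^*_{r+s}$. Also $A\in F_0\cap F^*_1$ and
$A^*\in F_1\cap F^*_0$. Each statement below has a \emph{dual}, obtained
by exchanging $A$ and $A^*$.

Suppose $p_i=0$ and $p'_j=0$ with $i\ne j$. Then the basis vectors with
indices $i+1,i+2,\dots,j$ span a proper invariant subspace, which is
impossible. After rotating or reversing the basis we may therefore assume
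\begin{equation}\label{eq:norm}
p_0,\dots,p_{n-2}\ne0,\qquad\mbox{and}\qquad
p_{n-1}=0\ \mbox{ only if }\ p'_{n-1}=0 .
\end{equation}
We make the same assumption for basis (ii).

\begin{lemma}\label{lem:sym}
The pair is symmetrizable if and only if $\Pi=\Pi'$. In that case the bases
(i), (ii) can be rescaled so that $A,A^*$ are symmetric in both, and then
transposition in the two bases is the same map $\dagger$ on $\End(V)$.
\end{lemma}
\proof We have $\Pi=\tr(E^*_0AE^*_1A\cdots E^*_{n-1}A)$, and the reversed
product has trace $\Pi'$. So a symmetrizable pair has $\Pi=\Pi'$.
Conversely let $\Pi=\Pi'$. Then either all $p_i,p'_i$ are nonzero, or
exactly $p_{n-1},p'_{n-1}$ vanish. In both cases a diagonal change of basis
makes $p_i=p'_i$ for all $i$. The dual argument applies to basis (ii).
The two transpositions are antiautomorphisms fixing the generators $A,A^*$,
so they agree. \qed

\noindent For a symmetrizable pair we always use bases scaled in this way.

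\begin{lemma}\label{lem:top}
Let $f\in\K[x,y]$ and $g=\sum g_rx^r$ have degree at most $k$, and put
\[
X=f_A(A^*)+g(A),\qquad \xi_i=g_k+\sum_{r=0}^kf_{r,k-r}\,\theta^*_{i+r}.
\]
\begin{enumerate}
\item[(i)] If $2k<n$, then $X_{i,i+k}=\xi_i\,p_i\cdots p_{i+k-1}$.
\item[(ii)] Let $1\le k\le n-1$ and $\Pi\ne\Pi'$. Assume that $f$ is
symmetric, or that $f$ is antisymmetric and $g=0$. If $X=0$, then
$\xi_i=0$ for all $i$.
\end{enumerate}
\end{lemma}
\proof Expand $X_{i,i+k}$ as a sum over walks on the cycle with at most $k$
steps, each step being $0$ or $\pm1$. Such a walk has total displacement
$k$ or $k-n$, and the second is impossible if $2k<n$. The walks of
displacement $k$ contribute $\xi_i\,p_i\cdots p_{i+k-1}$. This proves (i).

A walk of displacement $k-n$ crosses each edge $\{j,j+1\}$ with
$i+k\le j\le i+n-1$ once more backward than forward. It crosses every other
edge equally often in the two directions. Hence
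\[
X_{i,i+k}=\xi_i\,p_i\cdots p_{i+k-1}+\xi'_i\,p'_{i+k}\cdots p'_{i+n-1},
\]
where $\xi'_i$ involves the off-diagonal entries of $A$ only through the
products $p_jp'_j$. Reversing the walks and using the symmetry of $f$ gives
\[
\pm X_{i+k,i}=\xi_i\,p'_i\cdots p'_{i+k-1}+\xi'_i\,p_{i+k}\cdots p_{i+n-1}.
\]
If $X=0$, eliminating $\xi'_i$ gives $(\Pi-\Pi')\xi_i=0$. \qed

\begin{lemma}\label{lem:match}
Suppose there are admissible quadratics $P,P^*$ and polynomials $g,g^*$ of
degree at most $2$ such that $P_A(A^*)=g(A)$ and $P^*_{A^*}(A)=g^*(A^*)$.
Then the pair satisfies the Askey--Wilson relations, with unique scalars.
\end{lemma}
\proof Let $P$ have parameters $\beta,\gamma,\varrho$, and let $P^*$ have
parameters $\beta^*,\gamma^*,\varrho^*$. For $1\le i\le n-2$,
Lemma \ref{lem:top}(i) applied to the first equation gives
\[
\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}=g_2 .
\]
The second equation gives $P^*(\theta^*_i,\theta^*_{i+1})=0$ for
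$0\le i\le n-2$. By (\ref{eq:conic}),
\begin{equation}\label{eq:rec}
\theta^*_{i-1}-\beta^*\theta^*_i+\theta^*_{i+1}=\gamma^*
\qquad(1\le i\le n-2).
\end{equation}
Hence $\beta=\beta^*$ and $g_2=\gamma^*$. Dually $g^*_2=\gamma$.
Now take the commutator of the first equation with $A^*$, take that of the
second with $A$, and add. All that remains is $(g_1-g^*_1)[A,A^*]=0$, so
$g_1=g^*_1$. This gives (\ref{aw1}), (\ref{aw2}).

For uniqueness, (\ref{eq:rec}) and its dual determine
$\beta,\gamma,\gamma^*$. The equations $P(\theta_0,\theta_1)=0$ and
$P^*(\theta^*_0,\theta^*_1)=0$ determine $\varrho,\varrho^*$. Then
(\ref{aw1}), (\ref{aw2}) determine $\omega,\eta,\eta^*$. \qed

\begin{lemma}\label{lem:comm}
Let the pair be symmetrizable and let $2k+2<n$. Then $\cD\cap F^*_k$
consists of the polynomials in $A$ of degree at most $k$.
\end{lemma}
\proof Let $Z\in\cD\cap F^*_k$. The $(i,i+k+1)$-entry of $AZ=ZA$ reads
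\[
p_iZ_{i+1,i+k+1}=Z_{i,i+k}\,p_{i+k}.
\]
By (\ref{eq:norm}) we may subtract a multiple of $A^k$ and assume
$Z_{n-1-k,n-1}=0$. Taking $i=n-2-k,\dots,-k$ in turn, we find that all
$Z_{i,i+k}$ vanish. Since $Z$ is symmetric, $Z\in F^*_{k-1}$ if $k\ge1$,
and $Z=0$ if $k=0$. Now use induction on $k$. \qed

\begin{lemma}\label{lem:cob}
Let $f$ be antisymmetric of degree at most $k$. Assume that
$p^*_{n-1}=0$ or that $\sum_jf(\theta_j,\theta_{j+1})=0$. Then
$f_A(A^*)=[Z,A^*]$ for some $Z\in\cD\cap F^*_k$.
\end{lemma}
\proof The hypothesis lets us choose scalars $z_j$ with
$z_j-z_{j+1}=f(\theta_j,\theta_{j+1})$ whenever $p^*_j\ne0$. By
(\ref{eq:eval}), $Z=\sum z_jE_j$ satisfies the equation. Since
$[Z,A^*]\in F^*_k$ and the $\theta^*_i$ are distinct, $Z\in F^*_k$. \qed

\section{The proof of Theorem \ref{thm:main}}

We begin with case (iii). Adding zero blocks, we may assume that $A,A^*$
are $3\times3$ matrices. In the Cayley--Hamilton identity for $A+tA^*$, the
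coefficients of $t$ and $t^2$ are (\ref{aw1}) and (\ref{aw2}), with
$\beta=-1$, $\gamma=\tr A$, $\gamma^*=\tr A^*$ and
$\omega=\tr(AA^*)-\gamma\gamma^*$. Next comes case (ii).

\begin{proposition}\label{prop:nonsym}
If the pair is not symmetrizable, then the hypothesis of
Lemma \ref{lem:match} holds.
\end{proposition}
\proof Since $n\ge5$, the $n+1$ polynomials
\[
x^k-y^k\quad(1\le k\le n-1),\qquad x^2y-xy^2,\qquad x^{n-2}y-xy^{n-2}
\]
are linearly independent. Some nonzero combination $f$ of them vanishes at
the $n$ points $(\theta_j,\theta_{j+1})$. Then $f_A(A^*)=0$ by
(\ref{eq:eval}). Let $k=\deg f$. Lemma \ref{lem:top}(ii) gives
\[
c(\theta^*_{i+k}-\theta^*_i)+c'(\theta^*_{i+k-1}-\theta^*_{i+1})=0
\qquad\mbox{for all }i,
\]
where $c,c'$ are not both zero, and $c'=0$ unless $k\in\{3,n-1\}$.
The $\theta^*_i$ are distinct, so $k\in\{3,n-1\}$ and $cc'\ne0$.
For either value of $k$ the equation says that
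$(\theta^*_{j-2}-\theta^*_{j+1})/(\theta^*_{j-1}-\theta^*_j)$ is
independent of $j\in\Z/n\Z$. Call this ratio $\beta+1$. Then
$\theta^*_{j-1}-\beta\theta^*_j+\theta^*_{j+1}$ is constant. By
(\ref{eq:conic}), some admissible quadratic $P^*$ vanishes at every
$(\theta^*_j,\theta^*_{j+1})$.

Dually, some admissible quadratic $P$ vanishes at every
$(\theta_j,\theta_{j+1})$. By (\ref{eq:eval}) we have $P_A(A^*)=g(A)$ for
some $g$ of degree at most $n-1$. If $\deg g>2$, then
Lemma \ref{lem:top}(ii) shows that the leading coefficient of $g$ is zero.
So $\deg g\le2$. The same argument applies to $P^*$. \qed

\begin{proposition}\label{prop:cob}
Let the pair be symmetrizable and let $n\ge9$. If $p^*_{n-1}=0$ or
$\kappa(\theta)=0$, then the hypothesis of Lemma \ref{lem:match} holds.
\end{proposition}
\proof By Lemmas \ref{lem:cob} and \ref{lem:comm},
\[
A^2A^*A-AA^*A^2=[h(A),A^*]
\]
for some $h$ of degree at most $3$. The $(0,3)$-entry gives
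$\theta^*_2-\theta^*_1=h_3(\theta^*_3-\theta^*_0)$, so $h_3\ne0$. Thus
\[
h(x)-h(y)-xy(x-y)=h_3(x-y)P(x,y)
\]
for an admissible quadratic $P$, and $P_A(A^*)$ commutes with $A$.
It lies in $\cD\cap F^*_2$, so it equals $g(A)$ with $\deg g\le2$.

By Lemma \ref{lem:top}(i), we have
$\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}=g_2$ whenever
$p_{i-1}p_i\ne0$. Hence some admissible quadratic $P^*$ vanishes at
$(\theta^*_i,\theta^*_{i+1})$ whenever $p_i\ne0$. So
$P^*_{A^*}(A)\in\cD^*\cap F_2$, and the dual of Lemma \ref{lem:comm}
finishes the proof. \qed

\noindent By Propositions \ref{prop:nonsym} and \ref{prop:cob}, the dual of
the latter, and Lemma \ref{lem:match}, it remains to show that the
following cannot happen when $n\ge10$:
\begin{equation}\label{eq:bad}
\begin{array}{c}
\mbox{the pair is symmetrizable, all $p_i$ and $p^*_i$ are nonzero,}\\
\kappa(\theta)\ne0\quad\mbox{and}\quad\kappa(\theta^*)\ne0.
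\end{array}
\end{equation}

\begin{proposition}\label{prop:eleven}
Condition {\rm(\ref{eq:bad})} cannot hold if $n\ge11$.
\end{proposition}
\proof Since $\kappa(\theta)\ne0$, there is a scalar $\lambda$ such that
\[
f=x^3y-xy^3+\lambda(x^2y-xy^2)
\]
has $\sum_jf(\theta_j,\theta_{j+1})=0$. By Lemmas \ref{lem:cob} and
\ref{lem:comm}, $f_A(A^*)=[h(A),A^*]$ with $\deg h\le4$.
Lemma \ref{lem:top}(i) gives
$\theta^*_{i+3}-\theta^*_{i+1}=h_4(\theta^*_{i+4}-\theta^*_i)$ for all $i$.
So $h_4\ne0$, and $\kappa(\theta^*)=0$ by Lemma \ref{lem:kappa}(i). \qed

\section{The case $n=10$}

In this section we assume $n=10$ and (\ref{eq:bad}), and reach a
contradiction. These assumptions are self-dual. We abbreviate
$b_i=\theta^*_i$, use $D,D'$ from Section 2, and put
\[
\sigma_i=b_{i-1}+b_{i+1},\qquad \sigma'_i=b_{i-2}+b_{i+2}.
\]
Sequences are multiplied termwise. Let $T$ be the shift
$(Ts)_i=s_{i+1}$. By Lemma \ref{lem:kappa}(i),
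\begin{equation}\label{eq:rho}
\mbox{the sequence }\rho=D'/D\mbox{ is not constant.}
\end{equation}
Let $Q_k$ be the space of sequences $i\mapsto f(b_i,\dots,b_{i+k})$, where
$f$ has degree at most $2$ and is unchanged when the order of its variables
is reversed. We have $\dim Q_0=3$. The first three lemmas bound the
dimensions of $Q_1,Q_2,Q_3$ from below.

\begin{lemma}\label{lem:q1}
No nonzero symmetric $f\in\K[x,y]$ of degree at most $3$ vanishes at all
the points $(b_i,b_{i+1})$. In particular $\dim Q_1=4$.
\end{lemma}
\proof Suppose $f$ does. Multiplying by a power of $x+y$, we may assume that
its leading form is $c(x^3+y^3)+c'(x^2y+xy^2)\ne0$. Then
$f_{A^*}(A)\in\cD^*\cap F_3$ is a polynomial in $A^*$ of degree at most $3$.
By the dual of Lemma \ref{lem:top}(i),
$c(\theta_i+\theta_{i+3})+c'(\theta_{i+1}+\theta_{i+2})$ is constant. Hence
\[
c(\theta_{i+4}-\theta_i)+(c'-c)(\theta_{i+3}-\theta_{i+1})=0 .
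\]
This forces $c\ne0$, and then $\kappa(\theta)=0$ by
Lemma \ref{lem:kappa}(i). \qed

\begin{lemma}\label{lem:q2}
The sequences $1,\ b,\ b^2,\ \sigma,\ b\sigma,\ \sigma^2-(Tb)(T^{-1}b)$ are
linearly independent. In particular $\dim Q_2\ge6$.
\end{lemma}
\proof These are the sequences
$\bigl(f(b_i,b_{i+1})-f(b_i,b_{i-1})\bigr)/D_i$ for the six monomials
$f=x^ry^s$ with $s\ge1$ and $r+s\le3$. A dependence gives a nonzero
combination $f$ of these monomials with
\[
f(b_i,b_{i+1})=f(b_i,b_{i-1})\qquad\mbox{for all }i.
\]
Write $f(x,y)-f(y,x)=c\,xy(x-y)+g(x)-g(y)$ with $\deg g\le3$. Summing over
the points $(b_i,b_{i+1})$ gives $c\,\kappa(b)=0$, so $c=0$. Thus
$f(x,y)-g(x)$ is symmetric and nonconstant, and it takes the same value at
all $(b_i,b_{i+1})$. This contradicts Lemma \ref{lem:q1}. \qed

\begin{lemma}\label{lem:q3}
We have $\dim Q_3\ge6$.
\end{lemma}
\proof Suppose not. The map $T+1$ sends $Q_2$ into $Q_3$, and its kernel is
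spanned by $\varepsilon_i=(-1)^i$. So $\varepsilon\in Q_2$, and
$Q_3=(T+1)Q_2$ has dimension $5$. Put $W=(T-1)Q_3=(T^2-1)Q_2$. Then
$\dim W\le4$, and each member of $W$ sums to zero over each parity class.

Consider the map $f\mapsto f(x_1,\dots,x_4)-f(x_0,\dots,x_3)$ on
reversal-invariant polynomials of degree at most $2$. Its domain has
dimension $9$ and its kernel is the constants. Its image lies in the
$8$-dimensional space of polynomials
$g(x_0,\dots,x_4)-g(x_4,\dots,x_0)$ with $\deg g\le2$, and so equals that
space. It follows that
\begin{equation}\label{eq:L}
D(L+\rho L)=DL+D'L\subseteq T^{-2}W,\qquad\mbox{where }
L=\Span\{1,b,\sigma,\sigma'\}.
\end{equation}
By Lemma \ref{lem:q2}, $\dim L$ is $3$ or $4$.

\medskip\noindent\emph{Case 1: $\dim L=4$.}
Then $\rho L\subseteq L$. The indicator $\chi$ of a level set of $\rho$ is a
polynomial in $\rho$, so $\chi,\chi b\in L$. By (\ref{eq:L}), both $D_i$
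and $b_iD_i$ sum to zero over the intersection of a level set with a parity
class. Such an intersection is therefore empty or has at least three
elements. A parity class has five elements, so by (\ref{eq:rho}) the level
sets are the two parity classes. The four sequences $\chi,\chi b$ now span
$L$. Hence $\sigma_i=\beta_eb_i+\gamma_e$ for $i\equiv e\pmod2$, with
scalars $\beta_e,\gamma_e$ for $e=0,1$.

Let $\kappa_e$ be the sum of $b_i^2D_i$ over the class $e$. Summing
$b_iD_i\sigma_i=b_i(b_{i+1}^2-b_{i-1}^2)$ over this class gives
$\beta_e\kappa_e=-\kappa_{1-e}$. As $\kappa_0+\kappa_1\ne0$, we get
$\beta_0\beta_1=1$. For even $i$ it follows that
$b_{i-2}+b_i+b_{i+2}=\sigma_{i-1}+\sigma_{i+1}-b_i$ is constant. So
$b_6=b_0$, a contradiction.

\medskip\noindent\emph{Case 2: $\dim L=3$.}
Then $\sigma'\in\Span\{1,b,\sigma\}$, so there are nonzero scalars $q,r$
such that
\[
R(T)R'(T)b\mbox{ is constant,}\qquad R=(t-q)(t-q^{-1}),\quad
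R'=(t-r)(t-r^{-1}).
\]
By (\ref{eq:rho}), neither $(T^2-1)R(T)b$ nor $(T^2-1)R'(T)b$ is zero. Thus
neither $R(T)$ nor $R'(T)$ is invertible, and $q^{10}=r^{10}=1$.

Suppose the characteristic is not $2$ or $5$. Then $b$ is a combination of
the sequences $1,q^{\pm i},r^{\pm i}$. By the previous paragraph
$q,r\ne\pm1$. Since $\kappa(b)\ne0$, some product of three elements of
$\{q^{\pm1},r^{\pm1}\}$ equals $1$. After renaming, $r=q^2$. The order of $q$
is $10$, as $b$ does not have period $5$. So $Q_2$ lies in the span of the
sequences $q^{mi}$ with $|m|\le4$. This contradicts $\varepsilon\in Q_2$.

Suppose the characteristic is $5$. Then $q,r\in\{1,-1\}$. If $q=r=1$, then
$(T^5-1)b=0$, which is false. If $q=r=-1$, then $(T^5+1)b$ is constant,
contrary to Lemma \ref{lem:kappa}(ii). If $q=-r$, then the differences
$b_{i+1}-b_i$ form an arithmetic progression on each parity class. Their
cubes then sum to zero, whereas $\sum(b_{i+1}-b_i)^3=3\kappa(b)\ne0$.

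Suppose the characteristic is $2$. Then $q^5=r^5=1$. If $q=1$, then
$(T^2-1)R'(T)b$ is constant and sums to zero over five terms, so it
vanishes; this was excluded. So $q\ne1$, and likewise $r\ne1$. If $R\ne R'$,
then $(t-1)RR'=t^5-1$ and $b$ has period $5$. So $R=R'$ and
$RR'=(t^2-q^2)(t^2-q^{-2})$. On each parity class, $b_i$ is then a
combination of $1,q^{\pm i}$. Thus $b_i^2$ is a combination of
$1,q^{\pm2i}$, and $D_i$ is a combination of $q^{\pm i}$. This gives
$\kappa(b)=0$, a contradiction. \qed

\noindent Let $\Sym=\{X:X^\dagger=X\}$ and $\Alt=\{X-X^\dagger:X\in\End(V)\}$.

\begin{lemma}\label{lem:count}
We have $\dim(\Alt\cap F_3\cap F^*_4)\ge26$.
\end{lemma}
\proof For $0\le k\le4$, define the \emph{$k$-symbol} of $X\in F^*_k$ to be
the sequence $s_i=X_{i,i+k}/(p_i\cdots p_{i+k-1})$. Let $S_{r,k}$ be the
space of $k$-symbols of $\Sym\cap F_r\cap F^*_k$, and let $S'_{r,k}$ be that
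of $\Alt\cap F_r\cap F^*_k$. A symmetric or alternating element with zero
$k$-symbol lies in $F^*_{k-1}$, where $F^*_{-1}=0$. So
\[
\dim(\Sym\cap F_r\cap F^*_k)=\sum_{j\le k}\dim S_{r,j},
\]
and the same holds for $\Alt$ and $S'$.

The word $(A^*)^{e_0}A(A^*)^{e_1}\cdots A(A^*)^{e_k}$ lies in
$F_{e_0+\cdots+e_k}\cap F^*_k$. Its $k$-symbol is
$b_i^{e_0}\cdots b_{i+k}^{e_k}$, and $\dagger$ reverses it. Hence
$Q_k\subseteq S_{2,k}$, and
\[
\dim(\Sym\cap F_2\cap F^*_3)\ge3+4+6+6=19 .
\]
Dually $\dim(\Sym\cap F_3\cap F^*_2)\ge19$. Put $d_k=\dim S_{3,k}$. The dual
of Lemma \ref{lem:comm} gives $d_0=4$, so $d_1+d_2\ge15$.

If $X$ has $k$-symbol $s$, then $AX$ and $XA$ have $(k+1)$-symbols $Ts$ and
$s$, and $AXA$ has $(k+2)$-symbol $Ts$, provided the levels are at most $4$.
Using $AXA$ we get $d_3\ge d_1$. Using $AX+XA$ we get $d_3\ge d_2-1$. Thus
$2d_3\ge14$, and
\[
d_0+d_1+d_2+d_3\ge4+15+7=26 .
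\]

Let $0\le k\le3$. Using $AX-XA$, we see that $S'_{3,k+1}$ contains
$(T-1)S_{3,k}$. This subspace has dimension at least $d_k-1$, and its
members have sum zero. But $S'_{3,k+1}$ also contains a sequence with sum
$\kappa(b)\ne0$. For $k=0$ and $k=1$, take the symbols of
\[
X=A^{*2}AA^*-A^*AA^{*2}\qquad\mbox{and}\qquad
X=AA^{*2}AA^*-A^*AA^{*2}A ,
\]
and for $k=2,3$ take those of the corresponding $AXA$. So
$\dim S'_{3,k+1}\ge d_k$, and the result follows. \qed

\noindent{\bf End of the proof of Theorem \ref{thm:main}.}
Working in basis (ii), we see that $\Alt\cap F_3$ has dimension $30$.
By Lemma \ref{lem:count}, the map $X\mapsto(X_{i,i+5})_{i=0}^4$ on this
space has rank at most $4$. So there are scalars $y_0,\dots,y_4$, not all
zero, such that
\[
\sum_{i=0}^4y_i(X_{i,i+5}-X_{i+5,i})=0\qquad\mbox{for all }X\in F_3 .
\]
Define $Y$ by $Y_{i+5,i}=y_i=-Y_{i,i+5}$ for $0\le i\le4$, with all other
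entries zero. Then $\tr(YX)=0$ for all $X\in F_3$. Thus $E_iYE_j=0$ unless
$i-j\in\{4,5,6\}$, and therefore $Y^2\in F_2$ and $YA^*Y\in F_3$.

Both $Y^2$ and $YA^*Y$ are diagonal in basis (i). By the dual of
Lemma \ref{lem:comm}, $Y^2=f(A^*)$ and $YA^*Y=g(A^*)$ with $\deg f\le2$ and
$\deg g\le3$. Here $f\ne0$, and for all $i$,
\[
f(b_i)=f(b_{i+5}),\qquad g(b_i)=f(b_i)\,b_{i+5}.
\]
If $f$ is not constant, the first equation shows that $b_i+b_{i+5}$ is
constant. If $f$ is constant, then $h=g/f$ satisfies $h(b_i)=b_{i+5}$.
The polynomial $h(h(x))-x$ has degree at most $9$ and has ten roots, so it
is zero. Hence $h$ is an affine involution other than the identity, which
means $h(x)=c-x$ for some $c$. Again $b_i+b_{i+5}$ is constant.
Lemma \ref{lem:kappa}(ii) now gives $\kappa(\theta^*)=0$, contradicting
(\ref{eq:bad}). \qed

\section{The proof of Theorem \ref{thm:sharp}}

In this section $\K=\C$. By (\ref{eq:eval}), the tridiagonal relations give
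admissible quadratics $P,P^*$ such that, for $i\ne j$,
\begin{equation}\label{eq:td}
\begin{aligned}
E_iA^*E_j\ne0\ &\Longrightarrow\ P(\theta_i,\theta_j)=0,\\
E^*_iAE^*_j\ne0\ &\Longrightarrow\ P^*(\theta^*_i,\theta^*_j)=0 .
\end{aligned}
\end{equation}
For $n\le7$ we deform a Leonard pair. For $n=8,9$ we display examples.

\subsection*{The cases $n=4,5,6$}

Let $\mathcal X$ be the set of triples
$(R,\theta,\theta^*)\in O_n(\C)\times\C^n\times\C^n$ such that, with
\[
A^*=\diag(\theta^*),\qquad A=R\diag(\theta)R^{t},
\]
both $A$ and $R^tA^*R$ are cyclic tridiagonal. It is defined by $n(n-3)$
equations in a manifold of dimension $n(n+3)/2$. So it has dimension at
least $n(9-n)/2$ at each of its points.

Let $J_z=\diag(i-\frac{n-1}2)_{i=0}^{n-1}$ and $J_x$ be the standard spin
matrices, with $J_x$ real, symmetric and irreducible tridiagonal. For
$-1<k<1$ put
\[
A^*=J_z,\qquad A=kJ_z+\sqrt{1-k^2}\,J_x .
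\]
Rotation by $\pi$ about the bisector of these two axes is represented, up
to a scalar, by a real symmetric involution $R$ with eigenvalues $(-1)^i$.
It satisfies $RA^*R=A$. This gives a point $x_k\in\mathcal X$ with
$\theta=\theta^*$; the pair is a Leonard pair of Krawtchouk type.

Every point of $\mathcal X$ near $x_k$ gives a cyclic Leonard pair. Suppose
that this pair satisfies the tridiagonal relations. The polynomial $P$ in
(\ref{eq:td}) is determined continuously by $\theta_0,\dots,\theta_3$. At
$x_k$ it equals $(x-y)^2-1$, which is nonzero at $(\theta_0,\theta_{n-1})$.
The same holds for $P^*$. So the corner entries vanish, and the pair is a
Leonard pair.

We use the following consequence of Terwilliger's classification
\cite[Theorem 1.9]{LS99}. For a Leonard pair with $n\ge4$, all the scalars
$\theta_i$, $\theta^*_i$, $A_{ii}$, $A_{i,i+1}A_{i+1,i}$ are given by fixed
rational functions of the eight scalars
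\begin{equation}\label{eq:eight}
\theta_0,\ \theta_1,\ \theta_2,\ \theta_3,\ \theta^*_0,\ \theta^*_1,\
\theta^*_2,\ A_{00},
\end{equation}
whose denominators are products of differences of eigenvalues. Taking
square roots and normalized eigenvectors, we see that the Leonard points of
$\mathcal X$ near $x_k$ lie on the graph of a holomorphic function of
(\ref{eq:eight}). This graph has dimension $8$. For $n=4,5,6$ we have
$n(9-n)/2\ge9$, so some point near $x_k$ violates the tridiagonal relations.

\subsection*{The case $n=7$}

Let $\mathcal Y$ be the part of $\mathcal X$ where $\theta=\theta^*$ and $R$
is symmetric with eigenvalues $1,-1$ of multiplicities $4,3$. Here
$R^tA^*R=A$. So $\mathcal Y$ is defined by $14$ equations in a smooth
variety of dimension $12+7=19$. We regard it as the scheme defined by these
equations.

\begin{lemma}\label{lem:tangent}
The tangent space of $\mathcal Y$ at $x_k$ has dimension $6$ if
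$35k^3+21k^2+21k+3=0$, and dimension $5$ otherwise.
\end{lemma}
\proof A tangent vector is a pair $(\Omega,Z)$, where $\Omega^t=-\Omega$,
$R\Omega R=-\Omega$ and $Z$ is a polynomial in $A$, such that
$[A,\Omega]+Z$ is cyclic tridiagonal. As an $\mathfrak{sl}_2$-module,
$\End(\C^7)=\bigoplus_{l=0}^6V_l$ with $\dim V_l=2l+1$. All the conditions
respect this decomposition.

Identify $V_l$ with the degree $l$ part of $\C[a,b,s]/(s^2-\Delta)$, where
$a,b,s$ stand for $A,A^*,[A,A^*]$ and $\Delta=a^2-2kab+b^2$. Then
$\operatorname{ad}A$ is the derivation with $a\mapsto0$, $b\mapsto s$,
$s\mapsto b-ka$. Transposition changes the sign of $s$. Conjugation by $R$
exchanges $a,b$ and changes the sign of $s$. Thus in $V_l$ the element $Z$
is a multiple of $a^l$, and $\Omega=sF$, where
$F=\sum f_ma^{l-1-m}b^m$ with $f_m=f_{l-1-m}$. The coefficient of
$a^{l-m}b^m$ in $[A,\Omega]=(b-ka)F+\Delta\,\partial F/\partial b$ is
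\[
g_m=mf_{m-1}-(2m+1)kf_m+(m+1)f_{m+1}.
\]
The matrices in $V_l$ supported on the diagonals $\pm m$ are spanned by
$b^{l-m}(a-kb\pm s)^m$. So the symmetric cyclic tridiagonal ones are spanned
by $b^l$ and $ab^{l-1}$, together with
$\frac12\bigl((a-kb+s)^6+(a-kb-s)^6\bigr)$ when $l=6$.

For $l=0,1$ there is no condition, and we get $1+2$ dimensions. For
$l\ge2$ the coefficient of $a^l$ determines $Z$. For $2\le l\le5$ the
remaining conditions are $g_1=\dots=g_{l-2}=0$. Each of $l=2,3$ contributes
one dimension. For $l=4$ the conditions are
$f_0+(2-3k)f_1=3f_0+(2-5k)f_1=0$, which force $F=0$. For $l=5$ they give
$f_1=kf_2$, $f_0=(3k^2-2)f_2$ and $5(k^2-1)f_2=0$, so again $F=0$.

For $l=6$ we have
\begin{align*}
g_1&=f_0-3kf_1+2f_2,& g_2&=2f_1+(3-5k)f_2,\\
g_3&=4f_1+(3-7k)f_2,& g_4&=5f_0-9kf_1+4f_2 .
\end{align*}
The map $F\mapsto(g_1,\dots,g_4)$ is injective. Its image is the kernel of
the linear form $-5g_1+(7k+4)g_2-(5k+2)g_3+g_4$. The condition is that
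$(g_1,\dots,g_4)$ be a multiple of the nonzero vector
\[
(-192k,\ \ 432k^2+48,\ \ -448k^3-192k,\ \ 210k^4+252k^2+18).
\]
On this vector the form takes the value
$70(k+1)(35k^3+21k^2+21k+3)$. \qed

\noindent The cubic in Lemma \ref{lem:tangent} has a root $k$ in $(-1,0)$.
Suppose that all points of $\mathcal Y$ near this $x_k$ satisfy the
tridiagonal relations. Then they are Leonard points. Since
$\theta=\theta^*$, they lie on the graph of a holomorphic function of five
of the scalars (\ref{eq:eight}). But $\mathcal Y$ has dimension at least
$5$, so near $x_k$ it coincides as a set with this $5$-dimensional manifold.

Thus $\mathcal Y$ is a local complete intersection at $x_k$, and so has no
embedded components there \cite[Chapter 18]{Eis}. By
Lemma \ref{lem:tangent} it is smooth at $x_{k'}$ for $k'\ne k$ near $k$. It
is therefore reduced at $x_k$, and hence smooth of dimension $5$ there. This
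contradicts Lemma \ref{lem:tangent}, and settles the case $n=7$.

\subsection*{The case $n=8$}

Put $N=\diag(7,-1,-5,-9)$ and
\[
M=\begin{pmatrix}-3&10&0&0\\1&0&6&0\\0&\frac{11}2&0&\frac32\\0&0&12&-5
\end{pmatrix},\qquad
U=\frac1{15}\begin{pmatrix}15&15&15&15\\15&3&-3&-9\\15&-3&0&11\\
15&-9&11&-33\end{pmatrix}.
\]
Then $MU=UN$. The columns of $U$ are eigenvectors for distinct eigenvalues,
so $U$ is invertible. Since $U$ is symmetric, $U^{-1}NU=M^t$. Define
\[
A=\begin{pmatrix}0&M\\M&0\end{pmatrix},\qquad
A^*=\begin{pmatrix}N&0\\0&-N\end{pmatrix}.
\]
The graph of $M$ is a path with a loop at each end, so the graph of $A$ is
an $8$-cycle. Along it the eigenvalues of $A^*$ are
\[
7,\ 1,\ -5,\ 9,\ -9,\ 5,\ -1,\ -7 .
\]
Conjugation by $\left(\begin{smallmatrix}U&U\\U&-U\end{smallmatrix}\right)$
turns $A$ into $A^*$, and turns $A^*$ into $A^t$. So $(A,A^*)$ is a cyclic
Leonard pair. By (\ref{eq:td}) and (\ref{eq:conic}), the tridiagonal
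relations would give $2-\beta=10+5\beta=-14-9\beta$, which is impossible.

\subsection*{The case $n=9$}

Let $\zeta=e^{2\pi\sqrt{-1}/3}$, let $c$ be the real cube root of $3$, and
put $c_i=\zeta^ic$. Let $\tau$ be the automorphism of $\Q(\zeta,c)$ that
fixes $\zeta$ and sends $c$ to $\zeta c$. A bar denotes complex
conjugation. The number
\[
z=1+2\zeta+(1+\zeta)c
\]
satisfies $z+\bar z=c$ and $z\,\tau(z)\,\tau^2(z)=6\zeta^2$. Define
\[
b_1=1,\qquad b_{i+2}=\tau^i(z/\bar z)\,b_{i+1}.
\]
Then $b_{i+3}=\zeta b_i$, so $b$ is indexed by $\Z/9\Z$. Let
$A^*=\diag(b_i)$, and let $A$ be the cyclic tridiagonal matrix with
\[
A_{ij}=\frac{66\,\delta_{ij}}{b_i}
+\frac{2c_ic_j(c_i+2)(c_j+2)(c_j-1)}{b_i+b_j}\qquad(j=i-1,\,i,\,i+1).
\]
All the entries $A_{i,i\pm1}$ are nonzero. We will diagonalize $A$ by a
symmetric matrix.

For real $u$ and arbitrary $v$ in $\Q(\zeta,c)$, let $\langle u;v\rangle$
be the matrix $M$ indexed by $\Z/3\Z$ with
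\[
M_{ii}=\tau^i(u),\qquad M_{i+2,i+1}=\tau^i(v),\qquad
M_{i+1,i+2}=\tau^i(\bar v).
\]
It is symmetric when $v$ is real. For real $h$ we have the product rule
\[
\langle u;v\rangle\langle g;h\rangle=
\bigl\langle\,ug+2\operatorname{Re}\tau(vh)\,;\
\tau^2(u)h+v\,\tau(g)+\tau(\bar v)\,\tau^2(h)\,\bigr\rangle .
\]
For $r=1,0,-1$ and $j=i-1,i,i+1$, the number $b_i^{1-r}A_{ij}b_j^r$ depends
only on $i,j$ modulo $3$. These numbers form the matrix
$H_r=\langle66+9c-c^2;v_r\rangle$, where
\begin{align*}
v_1&=(6+12\zeta)+(8+16\zeta)c+(18+14\zeta)c^2,\\
v_0&=(6+12\zeta)-(14+28\zeta)c-(26+8\zeta)c^2,\\
v_{-1}&=-(60+54\zeta)+(30+60\zeta)c+(40-8\zeta)c^2 .
\end{align*}
Define symmetric matrices
\begin{align*}
G_1&=\langle\,1+3c-7c^2\,;\ 16+8c^2\,\rangle,\\
G_0&=\langle\,-1-7c-c^2\,;\ 2+2c+2c^2\,\rangle,\\
G_{-1}&=\langle\,-56-36c-26c^2\,;\ -5-3c+7c^2\,\rangle,\\
C&=\langle\,126+87c+61c^2\,;\ -9-3c+7c^2\,\rangle .
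\end{align*}
The product rule gives
\begin{equation}\label{eq:nine}
\begin{gathered}
H_1G_1=132\,G_0,\qquad H_0G_0=6\,G_{-1},\\
H_{-1}G_{-1}=33\,\langle-144-102c-70c^2;\,-27+15c+5c^2\rangle
=\tfrac{33}8\,C\circ G_1,
\end{gathered}
\end{equation}
where $\circ$ is the entrywise product.

Write $C=\langle g;h\rangle$. We have
\begin{gather*}
\tau(g)\tau^2(g)=h^2=-45+201c-117c^2,\\
\tau(h)\tau^2(h)=gh=144+120c+72c^2,
\end{gather*}
so $C$ has rank one. Moreover $z^3\tau^2(h)=216+144c+96c^2$ is real. Hence
\[
b_2^3/b_1^3=(z/\bar z)^3=\tau(h)/\tau^2(h)=C_{02}/C_{01}\ne1 .
\]
Applying powers of $\tau$, we draw two conclusions. First,
$b_0^3,b_1^3,b_2^3$ are distinct, so the nine $b_i$ are distinct. Second,
there is a nonzero $\lambda\in\C$ with
$\lambda^3b_i^3b_j^3=3267\,C_{ij}$ for all $i,j$.

Reading the indices of $G_r$ modulo $3$, define the symmetric $9\times9$
matrix
\[
U_{ij}=\lambda b_ib_j\,(G_1)_{ij}+132\,(G_0)_{ij}
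+\frac{792}{\lambda b_ib_j}\,(G_{-1})_{ij}.
\]
By (\ref{eq:nine}) and $792\cdot33/8=3267$,
\begin{align*}
(AU)_{ij}&=\lambda b_j(H_1G_1)_{ij}+\frac{132}{b_i}(H_0G_0)_{ij}
+\frac{792}{\lambda b_i^2b_j}(H_{-1}G_{-1})_{ij}\\
&=\lambda b_j\,U_{ij}.
\end{align*}
No column of $U$ is zero, because
$U_{ij}+U_{i+3,j}+U_{i+6,j}=396\,(G_0)_{ij}\ne0$. So the columns form an
eigenbasis for $A$, with the distinct eigenvalues $\lambda b_j$.
Transposing $AU=\lambda UA^*$ gives $U^{-1}A^*U=\lambda^{-1}A^t$. Therefore
$(A,A^*)$ is a cyclic Leonard pair.

Suppose that it satisfies the tridiagonal relations. Then
$b_{i-1}-\beta b_i+b_{i+1}=\gamma$ for all $i$, and $b_{i+3}=\zeta b_i$
forces $\gamma=0$. So $b$ satisfies the recurrences with characteristic
polynomials $t^2-\beta t+1$ and $t^3-\zeta$. These have at most one common
root, so $b_{i+1}/b_i$ is constant. Then $z/\bar z$ is fixed by $\tau$, and
is a cube root of $\zeta$ in $\Q(\zeta)$. There is no such number. This
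completes the proof of Theorem \ref{thm:sharp}. \qed

\section{Concluding remarks}

For the pair in Example \ref{ex:torus}, the scalars in (\ref{aw1}),
(\ref{aw2}) are $\beta=q+q^{-1}$ and $\varrho=\varrho^*=4-\beta^2$, with the
other five equal to zero. This follows from (\ref{eq:eval}), since each of
the two cyclic tridiagonal matrices has zero diagonal.

Terwilliger and Vidunas \cite[Theorem 6.2]{TV} proved a converse to
Theorem \ref{thm:tv} under the assumption that $\beta=q+q^{-1}$ with $q$ not
a root of unity. For cyclic Leonard pairs no assumption on $\beta$ is
needed, and we obtain an equivalence.

\begin{theorem}
Let $n\ge10$. Let $A,A^*$ be multiplicity-free linear transformations of $V$
whose only common invariant subspaces are $0$ and $V$. Then the following
are equivalent:
\begin{enumerate}
\item[(i)] $(A,A^*)$ is a cyclic Leonard pair;
\item[(ii)] $(A,A^*)$ satisfies the Askey--Wilson relations;
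\item[(iii)] $(A,A^*)$ satisfies the tridiagonal relations.
\end{enumerate}
The bound $10$ cannot be lowered.
\end{theorem}
\proof Theorem \ref{thm:main} shows that (i) implies (ii), and clearly (ii)
implies (iii). Assume (iii). Join distinct $i,j$ by an edge if $E_iA^*E_j$
or $E_jA^*E_i$ is nonzero. The resulting graph is connected. By
(\ref{eq:td}), which holds over any field, each neighbor $j$ of $i$ gives a
root $\theta_j$ of the monic quadratic $P(\theta_i,y)$. So every vertex has
at most two neighbors, and the graph is a path or a cycle. This gives
Definition \ref{def:clp}(ii), and the dual argument gives
Definition \ref{def:clp}(i). The last assertion follows from
Theorem \ref{thm:sharp}. \qed

\noindent We have not classified the exceptional pairs in dimensions $4$
through $9$. None of them is a Leonard pair, by Theorem \ref{thm:tv}, and
those of dimension at least $5$ are symmetrizable, by
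Theorem \ref{thm:main}(ii).

\end{document}
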